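\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\be}{{\bf 1}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\ot}{\otimes}
\newcommand{\sq}{$\square$}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{Fusion categories of rank 2 via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give an elementary proof of Ostrik's theorem that there are exactly four
fusion categories of rank 2 in characteristic zero. The fusion rule
$X\ot X=\be\oplus nX$ with $n\ge 2$ is excluded by a dimension count, without
the Drinfeld center or the theory of modular categories.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $k$ is an algebraically closed field of characteristic 0. By a
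fusion category we mean, as in \cite{ENO}, a rigid semisimple $k$-linear
monoidal category with finite dimensional Hom spaces, simple unit object $\be$,
and a finite number of isomorphism classes of simple objects. This number is
its rank. Suppose that $\cC$ has rank 2, and let $X$ be its second simple
object. Then $X^*\cong X$, so $X\ot X\cong\be\oplus nX$ for some $n\ge 0$. We
write $K_n$ for the corresponding Grothendieck ring. This note gives a new proof
of the following result of V.~Ostrik \cite{O1}.

\medskip
{\bf Main Theorem.} Up to monoidal equivalence there are exactly four fusion
categories of rank 2 over $k$: two with Grothendieck ring $K_0$ and two with
Grothendieck ring $K_1$.
\medskip

The cases $n=0,1$ go back to G.~Moore and N.~Seiberg \cite{MS}, and the
difficulty is to exclude $n\ge2$. In \cite{O1} the semisimplicity of the
Drinfeld center is used to make $\cC$ braided and then modular, after which
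Vafa's theorem and an identity for Gauss sums give a contradiction. The shortest
other route we know combines two later theorems. J.~Thornton
\cite[Theorem 1.3]{T} proved that $\cC$ is spherical and Galois conjugate to a
pseudo-unitary category, and $K_n$ violates the pseudo-unitary inequality
\cite[Theorem 2.21]{O2} when $n\ge2$. That inequality in turn rests on the
modularity of the center, on the decomposition of the object induced from $\be$,
and on formulas for traces of twists.

The proof below takes place inside $\cC$ and starts from the definition. It
uses the duality axioms, the cyclicity of traces and the fact that a surjection
$k^{n^2+1}\to k^{n^2}$ has a one dimensional kernel. No pivotal structure is
assumed. The same calculation gives the associativity constraints for $n\le1$.
Apart from generalities on monoidal categories, the only fact we quote is that
some fusion category with Grothendieck ring $K_1$ exists.

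Several ingredients have earlier sources. Lemma 2.1 is a case of the theorem on
the quadruple dual \cite[Theorem 2.6]{ENO}, and we prove it in the spirit of
T.~Hagge and S.-M.~Hong \cite{HH} and B.~Bartlett \cite{B}. Lemma 2.3 contains
the rank 2 case of Thornton's sphericality theorem. Its proof uses a form of the
familiar handle slide and ends, as his does, by multiplying two conjugate
numbers. The operators $P$ and $T_f$ come from Ocneanu's tube algebra
(see \cite{I,M}), although we need none of its theory, and Lemma 2.4 reflects
the simple central object $Y$ of \cite[Lemma 2.1]{O1}. Representations of tube
algebras were used to obtain linear equations on $6j$-symbols by
C.~Edie-Michell, M.~Izumi and D.~Penneys \cite{EIP}. What appears to be new is
the relation of Corollary 2.1 for arbitrary $n$, and its use to bound $n$.

\section{Proof of the Main Theorem}
The plan is as follows. Put $V=\Hom(X,X\ot X)$ and $U=\Hom(X\ot X,X)$. These
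spaces have dimension $n$, while $\End(X\ot X)$ has dimension $n^2+1$. We
construct a linear map $T:\End(X\ot X)\to\End(V)$ and show that it is onto, so
that its kernel is a line. By cyclicity of the trace, this line contains
$(u\ot\Id)(\Id\ot v)-vu$ for all $u\in U$ and $v\in V$. Comparing this relation
with its mirror image, we find that all vectors of $V$ are proportional.

\subsection{Duality and traces}
We may assume that $\cC$ is strict. We write $X^m$ for $X^{\ot m}$, $1$ for the
identity of $X$, and $I$ for the identity of $X^2$. Juxtaposition denotes
composition, and we identify $\End(X)$ with $k$. Recall that
$\Hom(\be,X)=\Hom(X,\be)=0$.

Since $X^*\cong X$, there are $c:\be\to X^2$ and $e:X^2\to\be$ with
\begin{equation}\label{zig}
(1\ot e)(c\ot1)=1=(e\ot1)(1\ot c).
\end{equation}
They are unique up to $(c,e)\mapsto(tc,t^{-1}e)$, so $\delta=ec$ is an invariant
of $\cC$. By semisimplicity $\delta\ne0$, and composition is a perfect pairing
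$U\times V\to k$. For any dual bases $u_i$ of $U$ and $v_i$ of $V$ we have
\begin{equation}\label{id}
I=\delta^{-1}ce+\sum_i v_iu_i.
\end{equation}
For $u\in U$ and $v\in V$ we bend one leg and set
$$u^\sharp=(1\ot u)(c\ot1)\in V,\quad v^\flat=(e\ot1)(1\ot v)\in U,\quad
\bar v=(1\ot e)(v\ot1)\in U.$$
By \eqref{zig}, the maps $\sharp$ and $\flat$ are mutually inverse, and
$v=(\bar v\ot1)(1\ot c)$.

To $g\in\End(X^2)$ we attach three numbers: the scalar
$\alpha(g)=\delta^{-1}egc$ by which it acts on $c$; the ordinary trace $\Tr(g)$
of the operator $v\mapsto gv$ on $V$; and the partial trace
$$\tr(g)=(e\ot1)(1\ot g)(c\ot1).$$
Note that $\tr(I)=\delta$, $\tr(ce)=1$ and $\tr(vu)=v^\flat u^\sharp$.

Nested copies of $c$ and $e$ give morphisms $c_m,e_m$ which make $X^m$ dual to
itself. For instance, $c_2=(1\ot c\ot1)c$ and $e_2=e(1\ot e\ot1)$. The dual of
$f:X^l\to X^m$ satisfies $e_l(f^*\ot\Id)=e_m(\Id\ot f)$ and
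$(f\ot\Id)c_l=(\Id\ot f^*)c_m$. The map $f\mapsto f^{**}$ is linear and
preserves identities, compositions and tensor products. Define
$\sigma\in\End(V)$ by $\sigma v=v^{**}$.

\medskip
{\bf Lemma 2.1.} We have $\sigma^2=\Id$ and $\tr(vu)=u(\sigma v)$ for $u\in U$,
$v\in V$. For $g\in\End(X^2)$,
\begin{equation}\label{tr}
\tr(g)=\delta^{-1}\alpha(g)+\Tr(\sigma g).
\end{equation}
In particular $\Tr(\sigma)=\delta-\delta^{-1}$.

{\bf Proof.} Put $\tr'(g)=(1\ot e)(g\ot1)(1\ot c)$. The number
$(e\ot e)(1\ot g\ot1)(c\ot c)$ equals both $\delta\tr(g)$ and $\delta\tr'(g)$,
so $\tr=\tr'$. Moreover,
\begin{align*}
\delta\tr(vu)&=e_2(I\ot vu)c_2=e(v^*\ot u)c_2=e(1\ot uv^{**})c=\delta\,uv^{**},\\
\delta\tr'(vu)&=e_2(vu\ot I)c_2=e_2(v\ot u^*)c=e(u^{**}v\ot1)c=\delta\,u^{**}v.
\end{align*}
Thus $\tr(vu)=uv^{**}=u^{**}v$. Replacing $v$ by $v^{**}$ gives
$uv^{****}=(uv)^{**}=uv$, whence $\sigma^2=\Id$. Finally, \eqref{id} gives
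$g=\delta^{-1}\alpha(g)ce+\sum_i(gv_i)u_i$, and applying $\tr$ yields
\eqref{tr}. \sq
\medskip

We need one more trace, with values in $V$. For an object $Y$ and a morphism
$F:Y\to Y\ot X$, put
$$\langle F\rangle=\sum_s(b_s\ot1)Fa_s\in V,$$
where $a_s$ and $b_s$ are dual bases of $\Hom(X,Y)$ and $\Hom(Y,X)$. This does
not depend on the bases, and $\langle F\rangle=F$ if $Y=X$. It is cyclic:
\begin{equation}\label{cyc}
\langle Fh\rangle=\langle(h\ot1)F\rangle\qquad
\mbox{for }h:Y\to Y',\ F:Y'\to Y\ot X.
\end{equation}
Indeed, if $a'_t,b'_t$ are dual bases for $Y'$, both sides equal
$\sum_{s,t}(b'_tha_s)\,(b_s\ot1)Fa'_t$.

Consequently, whenever $\Id_Y=\sum_s x_sy_s$ with $y_s:Y\to Y_s$ and
$x_s:Y_s\to Y$, we have
$\langle F\rangle=\sum_s\langle(y_s\ot1)Fx_s\rangle$. For $Y=X^3$ we can obtain
such a decomposition by inserting \eqref{id} in the first two or in the last two
tensor factors. We call this {\em expanding along} those factors.

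\subsection{The operator $P$ is a scalar}
In Sections 2.2--2.4 we assume that $n\ge1$. Define $P\in\End(V)$ by
$$Pv=\langle1\ot v\rangle=\sum_i(u_i\ot1)(1\ot v)v_i.$$
For $g\in\End(X^2)$ and $v\in V$, expanding along the first two factors gives
\begin{equation}\label{first}
\langle g\ot v\rangle=\alpha(g)\,v+\Tr(g)\,Pv.
\end{equation}

{\bf Lemma 2.2.} We have $P^2=\Id+nP$, $P\sigma=\sigma P$ and
$\Tr(P\sigma)=-n\delta^{-1}$.

{\bf Proof.} By \eqref{first}, $\langle I\ot v\rangle=v+nPv$. Now expand
$\langle I\ot v\rangle$ along the last two factors. The term coming from $ce$
contains $(e\ot1)(1\ot v)c\in\Hom(\be,X)$ and so vanishes. The other terms add
up to $\langle1\ot Pv\rangle=P^2v$. This proves the first claim. The second
holds because $u_i^{**}$ and $v_i^{**}$ are again dual bases.

By Lemma 2.1, $(\sigma v_j)^\flat u_i^\sharp=u_i(\sigma^2v_j)=u_iv_j$. So the
$(\sigma v_j)^\flat$ and the $u_j^\sharp$ are also dual bases, and \eqref{id}
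gives $\sum_ju_j^\sharp(\sigma v_j)^\flat=I-\delta^{-1}ce$. Fix $u\in U$ and
apply to this equation the linear map
$$h\mapsto(e\ot1)(u\ot h)(1\ot c\ot1).$$
By \eqref{zig}, this map sends $u_j^\sharp v^\flat$ to $u_j(u\ot1)(1\ot v)$ and
$ce$ to $u$. It sends $I$ to $0$, since $e(u\ot1)(1\ot c)\in\Hom(X,\be)$. Hence
$\sum_ju_j(u\ot1)(1\ot\sigma v_j)=-\delta^{-1}u$, and
$$\Tr(P\sigma)=\sum_{i,j}u_j(u_i\ot1)(1\ot\sigma v_j)v_i
=-\delta^{-1}\sum_iu_iv_i=-n\delta^{-1}.\qquad\square$$

{\bf Lemma 2.3.} There is a sign $\varepsilon=\pm1$ such that
$\sigma=\varepsilon\Id$, $P=-\varepsilon\delta^{-1}\Id$ and
$\delta-\delta^{-1}=\varepsilon n$. In particular $\delta\ne1$ and
$\delta^2\ne-1$.

{\bf Proof.} Let $d\ne d'$ be the roots of $x^2=1+nx$, so that $d+d'=n$ and
$dd'=-1$. The space $V$ is the direct sum of the corresponding eigenspaces of
$P$. Let $p$ and $q$ be the traces of the involution $\sigma$ on these
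eigenspaces. They are integers, bounded in absolute value by the respective
dimensions. By Lemmas 2.1 and 2.2, $p+q=\delta-\delta^{-1}$ and
$$pd+qd'=-n\delta^{-1},\qquad pd'+qd=n(p+q)+n\delta^{-1}=n\delta.$$
Multiplying the two displayed equations, we get
$$(p+q)^2=n^2+pq\,(n^2+4).$$
The left side lies between $0$ and $n^2$, so $pq=0$ and $|p+q|=n$. Thus one
eigenspace is all of $V$, and $\sigma=\pm\Id$. The values of $\Tr(P\sigma)$ and
$\Tr(\sigma)$ give the remaining formulas. Finally, $\delta=1$ would give $n=0$,
and $\delta^2=-1$ would give $n^2=-4$. \sq

\subsection{The category $\cC$ satisfies a Frobenius relation}
Define a linear map $T:\End(X^2)\to\End(V)$, $f\mapsto T_f$, by
$$T_f(w)=\langle(1\ot f)(w\ot1)\rangle,\qquad w\in V.$$
Cyclicity \eqref{cyc} gives
$$T_I(w)=\langle w\ot1\rangle=w,\qquad
T_{ce}(w)=\langle(1\ot c)\bar w\rangle=(\bar w\ot1)(1\ot c)=w.$$
So $T_I=T_{ce}=\Id$.

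\medskip
{\bf Lemma 2.4.} The map $T$ is surjective.

{\bf Proof.} Fix $u\in U$ and $v\in V$. For $w\in V$ put
$g_w=(1\ot u)(w\ot1)\in\End(X^2)$. We compute $\langle g_w\ot v\rangle$ in two
ways.

Write $g_w\ot v=(1\ot u\ot v)(w\ot I)$ and expand along the last two factors.
The result is $\kappa w+T_f(w)=T_{\kappa I+f}(w)$, where
$$\kappa=\delta^{-1}(e\ot1)(u\ot v)(1\ot c)\in k,\qquad
f=\sum_i(u_i\ot1)(u\ot v)(1\ot v_i)$$
do not depend on $w$.

On the other hand, $\tr(g_w)=u(w^\flat c\ot1)=0$, because
$w^\flat c\in\Hom(\be,X)$. So \eqref{tr} and Lemma 2.3 give
$\Tr(g_w)=-\varepsilon\delta^{-1}\alpha(g_w)$, and \eqref{first} becomes
$$\langle g_w\ot v\rangle=(1+\delta^{-2})\,\alpha(g_w)\,v.$$

Since $1+\delta^{-2}\ne0$, the image of $T$ contains the operator
$w\mapsto\alpha(g_w)v$. Now $\delta\alpha(g_w)$ is the composition of
$e(1\ot u)$ with $(w\ot1)c$. By duality, $u\mapsto e(1\ot u)$ and
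$w\mapsto(w\ot1)c$ are isomorphisms onto $\Hom(X^3,\be)$ and $\Hom(\be,X^3)$,
and by semisimplicity these two spaces are dual to each other. Hence, as $u$
varies, $w\mapsto\alpha(g_w)$ runs through all linear forms on $V$. So the image
of $T$ contains every operator of rank one. \sq
\medskip

Write $f\equiv f'$ if $f-f'$ is a multiple of $I-ce$.

\medskip
{\bf Corollary 2.1.} For all $u\in U$ and $v\in V$,
$$(u\ot1)(1\ot v)\equiv vu\equiv(1\ot u)(v\ot1).$$

{\bf Proof.} By Lemma 2.4 the kernel of $T$ has dimension $(n^2+1)-n^2=1$. It
contains $I-ce$, which is nonzero because it acts on $V$ as the identity. With
$g_w$ as above, \eqref{cyc} gives
\begin{align*}
T_{vu}(w)&=\langle(1\ot v)g_w\rangle=\langle(g_w\ot1)(1\ot v)\rangle\\
&=\langle(1\ot u\ot1)(w\ot v)\rangle=T_{(u\ot1)(1\ot v)}(w).
\end{align*}
This proves the first congruence. The second is the first one for the category
$\cC$ with its tensor product reversed, which has the same $U,V,c,e$. \sq

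\subsection{The multiplicity $n$ is at most 1}
We can now prove the main part of the Main Theorem.

\medskip
{\bf Theorem 2.1.} If $\cC$ is a fusion category with Grothendieck ring $K_n$,
then $n\le1$.

{\bf Proof.} Let $n\ge1$, $u\in U$ and $v\in V$. From $v=(\bar v\ot1)(1\ot c)$
we get $(1\ot u)(v\ot1)=(\bar v\ot1)(1\ot u^\sharp)$. Using both halves of
Corollary 2.1,
$$vu\equiv(1\ot u)(v\ot1)=(\bar v\ot1)(1\ot u^\sharp)\equiv u^\sharp\bar v.$$
Composition with $e$ kills $vu$ and $u^\sharp\bar v$, whereas
$e(I-ce)=(1-\delta)e\ne0$. Therefore
\begin{equation}\label{swap}
vu=u^\sharp\bar v.
\end{equation}
Take $u=u_1$ and compose with $v_1$. This shows that every $v\in V$ is a
multiple of the single vector $u_1^\sharp$. So $n=1$. \sq

\subsection{The two categories with $n=0$}
A semisimple monoidal category is determined up to equivalence by its fusion
rules and the matrices of its associativity constraint. In rank 2 only the
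constraint on $X\ot X\ot X$ has to be found.

If $n=0$, then \eqref{id} reads $I=\delta^{-1}ce$. Applying $\tr$ gives
$\delta=\pm1$, and
$$c\ot1=(1\ot I)(c\ot1)=\delta^{-1}(1\ot c).$$
So the constraint is the sign $\delta$. Both signs occur: take
$\BZ/2\BZ$-graded vector spaces with associativity given by the 3-cocycle
$(x,y,z)\mapsto(\pm1)^{xyz}$. As $\delta$ is an invariant, there are exactly two
categories.

\subsection{The two categories with $n=1$}
Choose $u\in U$ and $v\in V$ with $uv=1$. By \eqref{swap}, $u^\sharp=\lambda v$
and $\bar v=\lambda^{-1}u$ for some $\lambda\ne0$. Replacing $(u,v)$ by
$(t^{-1}u,tv)$ with $t^2=\lambda$, we may assume that $u^\sharp=v$ and
$\bar v=u$. Then $\varepsilon=\tr(vu)=v^\flat u^\sharp=uv=1$, so
$\delta^2=1+\delta$ by Lemma 2.3. Also
$v=(1\ot u)(c\ot1)=(u\ot1)(1\ot c)$, whence
\begin{equation}\label{F1}
(v\ot1)c=(1\ot u\ot1)(c\ot c)=(1\ot v)c.
\end{equation}

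By Corollary 2.1, $(1\ot u)(v\ot1)=vu+\gamma(I-ce)$ for some $\gamma\in k$. The
left side is $g_v$, so applying $\tr$ gives $0=1+\gamma(\delta-1)$. Thus
$\gamma=-\delta$ and $(1\ot u)(v\ot1)v=(1-\delta)v=-\delta^{-1}v$. Composing
$c\ot1$ and $(v\ot1)v$ with $1\ot I=1\ot(\delta^{-1}ce+vu)$, we now find
\begin{equation}\label{F2}
\begin{aligned}
c\ot1&=\delta^{-1}(1\ot c)+(1\ot v)v,\\
(v\ot1)v&=\delta^{-1}(1\ot c)-\delta^{-1}(1\ot v)v.
\end{aligned}
\end{equation}
Formulas \eqref{F1} and \eqref{F2} give the whole associativity constraint in
terms of the invariant $\delta$. So each root of $x^2=1+x$ corresponds to at
most one category.

A fusion category with Grothendieck ring $K_1$ exists over the complex numbers:
the integer spin part of the category of integrable
$\widehat{sl}_2$-modules of level 3 is one (see \cite{MS,BK}). For the constants
in \eqref{F1} and \eqref{F2}, the pentagon axiom and the duality axioms
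\eqref{zig} are polynomial identities in $\delta^{\pm1}$ with rational
coefficients. They hold for one complex root of $x^2-x-1$, and this polynomial is
irreducible over $\BQ$, so they hold for both of its roots in $k$. Hence there
are exactly two categories with $n=1$, and the Main Theorem is proved. \sq

\end{document}
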